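\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Norm}{Norm}

\begin{document}

\title{A formula for triple Massey products on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14F20 (Primary) 55S30, 14H52 (Secondary)}
\keywords{Massey products, Bockstein operator, Kummer theory, elliptic curves}

\begin{abstract}
We determine, by a short cochain computation, which triple Massey products with
coefficients in $\Z/\ell$ vanish on an elliptic curve with rational
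$\ell$-torsion, for $\ell$ an odd prime invertible in the ground field. This
simplifies the classification of Bleher, Chinburg and Gillibert. It also corrects
it: examples show that one of their conditions must be replaced by a norm
condition.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

The subject of this paper is the triple Massey product on $\HH^1(E,\Z/\ell)$,
where $E$ is an elliptic curve over a field $F$ and $\ell\ne\mathrm{char}(F)$ is
an odd prime. In the cohomology of $F$ itself, every non-empty triple Massey
product contains zero, by work of Matzri \cite{Matzri}, Efrat and Matzri
\cite{EfratMatzri}, and Min\'a\v{c} and T\^an \cite{MT16}. Ekedahl \cite{Ekedahl}
found that this can fail for complex projective surfaces. Bleher, Chinburg and
Gillibert discovered that it can fail for elliptic curves \cite{BCG}, and later
for curves of higher genus \cite{BCG2}.

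The main result of \cite{BCG} (Lemma 5.1 and Theorem 5.3 there, with the
consequence Theorem 1.1) is a classification of the non-vanishing products when
the $\ell$-torsion of $E$ is rational. Our aim is to give a simpler proof.
\emph{As stated, however, Theorems 1.1 and 5.3 of \cite{BCG} are false for some
fields.} We therefore prove corrected statements, under the same hypotheses, and
give counterexamples to the original ones. We know of no earlier correction.

Let $\bar F$ be a separable closure of $F$, let $G_F=\Gal(\bar F/F)$, and let
$\bar E=E\otimes_F\bar F$. The origin of $E$ makes $G_F$ a subgroup of $\pi_1(E)$.
We write $\bar\chi$ for the restriction of a character $\chi\in\HH^1(E,\Z/\ell)$
to $\pi_1(\bar E)$. It factors through the quotient $\bar E[\ell^2]$ of
$\pi_1(\bar E)$.

\begin{theorem}
\label{thm:main}
Let $\ell$ be an odd prime, let $F$ be any field of characteristic different from
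$\ell$, and let $E$ be an elliptic curve over $F$ with
$\bar E[\ell]\subseteq E(F)$.
\begin{itemize}
\item[(a)] If $\langle\chi_1,\chi_2,\chi_3\rangle$ is non-empty and does not
contain zero, then $\ell=3$ and the $\chi_i$ are non-zero multiples of one
character $\chi$ with $\bar\chi\ne0$. For any three such multiples,
$\langle\chi_1,\chi_2,\chi_3\rangle=\pm\langle\chi,\chi,\chi\rangle$.
\item[(b)] Suppose $\ell=3$ and $\bar\chi\ne0$, and put $\psi=\chi|_{G_F}$. Choose
a basis $P,Q$ of $\bar E[9]$ with $\bar\chi(P)=0$ and $\bar\chi(Q)=1$, and define
characters $a,c:G_F\to\Z/3$ by
$$\sigma(P)=P+3a(\sigma)P+3c(\sigma)Q.$$
Then $\langle\chi,\chi,\chi\rangle$ contains zero if and only if $c=0$ and
$a\cup\psi=0$ in $\HH^2(F,\Z/3)$.
\end{itemize}
\end{theorem}

\begin{theorem}
\label{thm:exist}
Let $E$ and $F$ be as in Theorem $\ref{thm:main}$ with $\ell=3$, and let
$\zeta\in\bar F$ be a primitive ninth root of unity. Then
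$0\notin\langle\chi,\chi,\chi\rangle$ for some $\chi\in\HH^1(E,\Z/3)$ if and only
if
\begin{itemize}
\item[(i)] $G_F$ does not act on $\bar E[9]$ by scalars, or
\item[(ii$'$)] $G_F$ acts on $\bar E[9]$ by scalars, and
$\Norm:F(\zeta)^\times\to F^\times$ is not surjective.
\end{itemize}
Condition {\rm(ii$'$)} implies
\begin{itemize}
\item[(ii)] $G_F$ acts on $\bar E[9]$ by scalars, $\zeta\notin F$, and $\bar F$
contains a cubic extension of $F$ other than $F(\zeta)$.
\end{itemize}
The converse holds if $F$ is finitely generated over its prime field or is a
non-archimedean local field.
\end{theorem}

Theorem 1.1 of \cite{BCG} is the first assertion with (ii) in place of (ii$'$). So
we recover it as stated over all finitely generated fields, in particular over the
number fields and finite fields to which \cite{BCG} applies it. Over a general
field it fails exactly when (ii) holds and (ii$'$) does not, and this happens
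(Example \ref{ex:three}). Theorem 5.3 of \cite{BCG} fails in both directions
already over global function fields (Examples \ref{ex:one} and \ref{ex:two}).

The proof in \cite{BCG} passes to a quotient of the pro-$3$ completion of
$\pi_1(E)$, and then constructs or rules out unitriangular $4\times4$
representations in five cases. We replace all of this by one identity,
\eqref{eq:formula} below, which computes the Massey product. It comes from writing
down a lift of $\chi$ to $\Z/9$ and taking its coboundary.

Several ingredients are known. The relation between $\langle\chi,\chi,\chi\rangle$
and the Bockstein operator is due to Kraines \cite[Thm.~14]{Kraines}. It is noted
in \cite[Remark 4.3]{BCG}, but is not used in the proof of Theorem 5.3 there.
Min\'a\v{c} and T\^an \cite{MT17} combined it with the Kummer-theoretic identity
\eqref{eq:kummer} to treat $\langle\chi,\dots,\chi\rangle$ over a field, and we
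extend their argument from $G_F$ to $\pi_1(E)$. Over finite fields, Bleher and
Chinburg \cite{BC} compute cup products by splitting characters at a base point
and writing Frobenius as $1+nA$, much as we do in \S\ref{s:triple}.

For completeness we also give a short proof of \cite[Thm.~1.2]{BCG}, which needs
no correction.

\begin{theorem}
\label{thm:finite}
For each prime $\ell>3$, some elliptic curve $E$ over some prime field $\F_p$,
$p\ne\ell$, has non-zero characters $\chi_1,\chi_2,\chi_3\in\HH^1(E,\Z/\ell)$
whose Massey product is non-empty and does not contain zero.
\end{theorem}

The paper is arranged as follows. In \S\ref{s:prelim} we fix notation and derive
the two facts we need about the Bockstein operator. Theorem \ref{thm:main}(a) is
proved in \S\ref{s:necessary}, and Theorems \ref{thm:main}(b) and \ref{thm:exist}
in \S\ref{s:triple}. The counterexamples are in \S\ref{s:examples}, and Theorem
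\ref{thm:finite} is proved in \S\ref{s:finite}.

\section{Preliminaries}
\label{s:prelim}

We take the origin of $E$ as base point and put $T=\pi_1(\bar E)$. Then
$$\pi_1(E)=T\rtimes G_F,$$
the group $T$ is abelian, and $T/T^n=\bar E[n]$ as $G_F$-modules for $n$
invertible in $F$ \cite[IX.6.1 and XI.2.1]{SGA1}. As in \cite{BCG}, we identify
$\HH^i(E,\Z/\ell)$ with $\HH^i(\pi_1(E),\Z/\ell)$. We regard cochains on $G_F$ as
cochains on $\pi_1(E)$ by inflation. Since $\pi_1(E)\to G_F$ has a section,
inflation is injective on cohomology.

All cochains are continuous. For $1$-cochains we have
$$(\delta f)(g,h)=f(g)+f(h)-f(gh),\qquad (f\cup f')(g,h)=f(g)f'(h).$$
Since $\ell$ is odd, the cup product is alternating on $\HH^1$. The Massey product
$\langle\chi_1,\chi_2,\chi_3\rangle$ is the set of classes of the cocycles
$$\nu=-\chi_1\cup\kappa'-\kappa\cup\chi_3,\qquad\text{where}\quad
\delta\kappa=-\chi_1\cup\chi_2,\quad\delta\kappa'=-\chi_2\cup\chi_3 .$$
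It is non-empty exactly when $\chi_1\cup\chi_2$ and $\chi_2\cup\chi_3$ vanish in
$\HH^2$. In that case it is a coset of $\chi_1\cup\HH^1+\HH^1\cup\chi_3$, and it
contains zero if some $\chi_i$ is zero (take $\kappa$, $\kappa'$ or both to be
zero). Multiplying one $\chi_i$ by a non-zero scalar multiplies the product by
that scalar.

For $\ell=3$, the Bockstein $\beta(\chi)$ is the class of $\frac13\delta f$, where
$f$ is any $\Z/9$-valued cochain lifting $\chi$. The next lemma is due to Kraines.
For the use of binomial cochains, compare \cite[\S9]{PS}.

\begin{lemma}
\label{lem:kraines}
Let $\chi\in\HH^1(E,\Z/\ell)$. If $\ell>3$ then
$0\in\langle\chi,\chi,\chi\rangle$. If $\ell=3$ then
$$\langle\chi,\chi,\chi\rangle=-\beta(\chi)+\HH^1(E,\Z/3)\cup\chi .$$
\end{lemma}

\begin{proof}
Take $\kappa=\kappa'=\binom{\chi}{2}$. With $m=\chi(g)$ and $n=\chi(h)$, this gives
$\nu(g,h)=-m\binom n2-\binom m2n$. If $\ell>3$ then $\nu=\delta\binom\chi3$. If
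$\ell=3$ and $m,n\in\{0,1,2\}$, then $\nu(g,h)$ is $-1$ when $m+n\ge3$ and is $0$
otherwise. So $\nu=-\frac13\delta f$ for the lift $f$ of $\chi$ with values in
$\{0,1,2\}$.
\end{proof}

Now let $\ell=3$, let $\zeta\in\bar F$ be a primitive ninth root of unity, and
suppose $\zeta^3\in F$. Define a character $\omega:G_F\to\Z/3$ by
$\sigma(\zeta)=\zeta^{1+3\omega(\sigma)}$. For $r\in F^\times$, choose a ninth
root of $r$ and define $k:G_F\to\Z/9$ by
$\sigma(\sqrt[9]{r})=\zeta^{k(\sigma)}\sqrt[9]{r}$. The reduction $\psi_r$ of $k$
modulo $3$ is the Kummer character of $r$, and every character $G_F\to\Z/3$ is of
this form. Since $k(\sigma\tau)=k(\sigma)+(1+3\omega(\sigma))k(\tau)$, we obtain
\begin{equation}
\label{eq:kummer}
-\beta(\psi)=\omega\cup\psi\qquad\text{for all }\psi\in\HH^1(F,\Z/3).
\end{equation}
To interpret our criterion we use the standard description of split cyclic
algebras \cite[Ch.~XIV, \S\S1--2]{SerreLF}: for $\lambda\in\HH^1(F,\Z/3)$,
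\begin{equation}
\label{eq:norm}
\lambda\cup\psi_r=0\iff r\text{ is a norm from the fixed field of }\ker\lambda .
\end{equation}

\section{Reduction to a single character}
\label{s:necessary}

In this section and the next we assume $\bar E[\ell]\subseteq E(F)$. The following
observation takes the place of \cite[Lemma 2.6]{BCG}.

\begin{lemma}
\label{lem:sym}
Let $z=\sum_i\lambda_i\cup\mu_i$ for characters
$\lambda_i,\mu_i:\pi_1(E)\to\Z/\ell$. If $z$ is a coboundary, then $z(g,t)=z(t,g)$
for all $g\in\pi_1(E)$ and $t\in T$.
\end{lemma}

\begin{proof}
Write $z=\delta f$, so that $f(gh)=f(g)+f(h)-z(g,h)$. As $z$ is additive in each
variable, applying this $\ell$ times gives
$$f(s^\ell h)=f(h)+\ell f(s)-\tbinom\ell2z(s,s)-\ell z(s,h)=f(h)$$
for all $s,h$. Since $\pi_1(E)$ acts trivially on $T/T^\ell$, we have
$gt=s^\ell tg$ for some $s\in T$. Hence $f(gt)=f(tg)$, which is the assertion.
\end{proof}

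\begin{proof}[Proof of Theorem $\ref{thm:main}$\rm(a)]
No $\chi_i$ is zero. If every $\bar\chi_i$ were zero, the $\chi_i$ would come from
$G_F$, and their Massey product over $F$ would be non-empty because inflation is
injective. But a non-empty triple Massey product over a field contains zero
\cite{MT16}. So $\chi_i(t)=1$ for some $i$ and some $t\in T$. If $|i-j|=1$, Lemma
\ref{lem:sym} applied to $\chi_j\cup\chi_i$ gives $\chi_j=\chi_j(t)\chi_i$.
Repeating this with $j$ in place of $i$ if necessary, we see that all three
characters are non-zero multiples of $\chi=\chi_i$. The Massey product of any such
multiples is a non-zero multiple of $\langle\chi,\chi,\chi\rangle$, so $\ell=3$ by
Lemma \ref{lem:kraines}.
\end{proof}

This is our only use of \cite{MT16}. It covers the triples that come from the
ground field, as it does in \cite{BCG}, and the remaining proofs do not depend on
it.

\section{Triple Massey products and the action on $9$-torsion}
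\label{s:triple}

Let $\ell=3$, and let $P,Q$ be a basis of $\bar E[9]$. Since $G_F$ acts trivially
on $\bar E[3]$, there are characters $a,b,c,d:G_F\to\Z/3$ with
$$\sigma(P)=P+3a(\sigma)P+3c(\sigma)Q,\qquad
\sigma(Q)=Q+3b(\sigma)P+3d(\sigma)Q .$$
By the Weil pairing, the determinant of this action is the cyclotomic character.
Thus $\zeta^3\in F$ and $\omega=a+d$.

For $g=t\sigma$ with $t\in T$ and $\sigma\in G_F$, write the image of $t$ in
$\bar E[9]$ as $\tilde x(g)P+\tilde y(g)Q$. Let $x,y$ be the reductions of
$\tilde x,\tilde y$ modulo $3$. The rule
$t\sigma\cdot t'\sigma'=t\,\sigma(t')\cdot\sigma\sigma'$ shows that $x$ and $y$ are
characters of $\pi_1(E)$, and that
\begin{equation}
\label{eq:y}
\tilde y(gh)=\tilde y(g)+\tilde y(h)+3\bigl(c(g)x(h)+d(g)y(h)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem $\ref{thm:main}$\rm(b)]
With $P,Q$ as in the theorem, $\chi=y+\psi$. By \eqref{eq:y} and
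\eqref{eq:kummer},
$$-\beta(\chi)=c\cup x+d\cup y+(a+d)\cup\psi=c\cup x+a\cup\psi+d\cup\chi .$$
So Lemma \ref{lem:kraines} gives
\begin{equation}
\label{eq:formula}
\boxed{\;\langle\chi,\chi,\chi\rangle
=c\cup x+a\cup\psi+\HH^1(E,\Z/3)\cup\chi .\;}
\end{equation}
This contains zero if $c=0$ and $a\cup\psi=0$.

Conversely, suppose that $c\cup x+a\cup\psi+\lambda\cup\chi$ is a coboundary for
some character $\lambda$. Since $a$, $c$ and $\psi$ vanish on $T$, Lemma
\ref{lem:sym} says that
$$x(t)\,c+\chi(t)\,\lambda=\lambda(t)\,\chi\qquad\text{for all }t\in T.$$
Taking $t$ above $Q$ shows that $\lambda$ is a multiple of $\chi$. Taking $t$ above
$P$ then shows that $c=0$. Hence $c\cup x$ and $\lambda\cup\chi$ vanish in
$\HH^2(E,\Z/3)$, and so does $a\cup\psi$. As inflation is injective, $a\cup\psi=0$
in $\HH^2(F,\Z/3)$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:exist}$]
Suppose some $\sigma$ acts on $\bar E[9]$ as $1+3D$ with $D$ not scalar modulo $3$.
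Choose a basis $P,Q$ such that $P$ is not an eigenvector of $D$ modulo $3$. Then
$c(\sigma)\ne0$, so $0\notin\langle y,y,y\rangle$.

Suppose instead that $G_F$ acts by scalars. In every basis we have $c=0$ and
$a=d$, so $a=-\omega$. If $\bar\chi=0$ then $0\in\langle\chi,\chi,\chi\rangle$ by
Lemma \ref{lem:kraines} and \eqref{eq:kummer}. The other characters are those of
the form $\chi=y+\psi_r$, for an arbitrary basis and an arbitrary $r\in F^\times$.
By Theorem \ref{thm:main}(b) and \eqref{eq:norm}, $\langle\chi,\chi,\chi\rangle$
then contains zero exactly when $r$ is a norm from $F(\zeta)$. This proves the
first assertion.

It remains to compare (ii) and (ii$'$). If $\omega\cup\psi_r\ne0$, then $\omega$
and $\psi_r$ are linearly independent and cut out distinct cubic extensions. So
(ii$'$) implies (ii). Now assume (ii). If $F$ is local, the norms from $F(\zeta)$
have index $3$ by local class field theory. If $F$ is finitely generated, it is
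infinite by (ii). It is enough to find a discrete valuation of $F$ that is inert
in $F(\zeta)$, since a uniformizer is then not a norm. Write $F$ as the fraction
field of a regular finitely generated ring $R$ containing $1/3$ and $\zeta^3$. By
Chebotarev's theorem \cite[Thm.~7]{SerreZeta}, a generator of $\Gal(F(\zeta)/F)$ is
the Frobenius element of some maximal ideal $\mathfrak m$ of $R$. Thus $\zeta^3$ is
not a cube in $R/\mathfrak m$. The order of vanishing at $\mathfrak m$ is a
discrete valuation whose residue field is purely transcendental over
$R/\mathfrak m$, so it is inert in $F(\zeta)$.
\end{proof}

\section{Examples showing that the norm condition is needed}
\label{s:examples}

We keep the notation of Theorem \ref{thm:main}(b). Let $P'$ range over the points
of order $9$ in $\ker\bar\chi\subset\bar E[9]$, and $Q'$ over the points of
$\bar E[9]$ outside $\ker\bar\chi$. Theorem 5.3 of \cite{BCG} asserts that
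$0\notin\langle\chi,\chi,\chi\rangle$ if and only if one of the following holds.
\begin{itemize}
\item[(1)] Some subgroup $(\Z/9)P'$ is not stable under $G_F$.
\item[(2)] The fixed field of $\ker\psi$ is cubic over $F$ and does not contain
$\zeta$, and $(\iota-4)Q'\notin(\Z/9)P'$ for all $P',Q'$ and all
$\iota\in\ker\psi$ with $\iota(\zeta)=\zeta^4$.
\end{itemize}
The $3$-torsion of each $(\Z/9)P'$ is generated by $3P$. Hence (1) says that
$c\ne0$. If $c=0$ and $\omega(\iota)=1$, the coefficient of $Q$ in $(\iota-4)Q'$ is
$\pm3(d(\iota)-1)=\mp3a(\iota)$. So for $c=0$, condition (2) reads:
\begin{equation}
\label{eq:two}
\psi,\omega\text{ are linearly independent, and }a(\iota)\ne0
\text{ whenever }\psi(\iota)=0\text{ and }\omega(\iota)=1 .
\end{equation}
The assertion of \cite{BCG} therefore follows from Theorem \ref{thm:main}(b) when
$c\ne0$, when $\psi=0$, and when $F$ is finite. In general, neither of
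\eqref{eq:two} and $a\cup\psi\ne0$ implies the other. Below, $u$ is an
indeterminate.

\begin{example}
\label{ex:one}
\emph{Condition {\rm(2)} holds, but the product contains zero.} The curve
$E:Y^2+Y=X^3$ has three points over $\F_2$, so the square of its Frobenius is $-2$.
Hence over $F=\F_4(u)$ the $3$-torsion is rational and $G_F$ acts on $\bar E[9]$ by
scalars. In any basis, $c=0$ and $a=-\omega$. Here $F(\zeta)=\F_{64}(u)$. Let
$$r=u^3-\zeta^3=\Norm_{F(\zeta)/F}(u-\zeta),\qquad\chi=y+\psi_r .$$
Since $r$ is not a cube in $F(\zeta)$, the characters $\psi_r$ and $\omega$ are
independent, so \eqref{eq:two} holds. But $a\cup\psi_r=0$ by \eqref{eq:norm}, so
$0\in\langle\chi,\chi,\chi\rangle$.
\end{example}

\begin{example}
\label{ex:two}
\emph{Conditions {\rm(1)} and {\rm(2)} fail, but the product does not contain
zero.} Let $E$ be the smooth cubic $X^3+Y^3+Z^3+XYZ=0$ over $\F_{19}$, with origin
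$(1:-1:0)$. Its nine flexes, given by $XYZ=0$, are rational, and $(1:1:-1)$ has
order $2$. By Hasse's bound, $\#E(\F_{19})=18$. So Frobenius acts on the $3$-adic
Tate module as $1+3D$, where $D$ has trace $0$ and determinant $2$. The eigenvalues
of $D$ modulo $3$ are $\pm1$. Choose a basis $P,Q$ of $\bar E[9]$ with $P$ an
eigenvector modulo $3$.

Over $F=\F_{19}(u)$ we then have $c=0$, and $a$ cuts out the constant extension of
degree $3$. Norms from this extension have degree divisible by $3$, so $u$ is not a
norm. Thus $0\notin\langle\chi,\chi,\chi\rangle$ for $\chi=y+\psi_u$. Condition (1)
fails because $c=0$, and (2) fails because $\zeta\in\F_{19}$.
\end{example}

\begin{example}
\label{ex:three}
\emph{Condition {\rm(ii)} of Theorem $\ref{thm:exist}$ holds, but every product
$\langle\chi,\chi,\chi\rangle$ contains zero.} Start from any curve $E$ over a
field $F_0$ as in Theorem \ref{thm:exist} satisfying (ii), such as the one in
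Example \ref{ex:one}. Given a regular extension $F_n$ of $F_0$ and
$r\in F_n^\times$, consider the affine surface
$$\Norm_{F_n(\zeta)/F_n}(X_0+X_1\zeta+X_2\zeta^2)=r$$
over $F_n$. It becomes $XYZ=r$ over $F_n(\zeta)$, so it is geometrically integral.
Hence the tensor product over $F_n$ of the coordinate rings of all these surfaces
is a domain, and its fraction field $F_{n+1}$ is a regular extension of $F_n$. Put
$F=\bigcup_nF_n$. As $F/F_0$ is regular, distinct cubic extensions of $F_0$ give
distinct cubic extensions of $F$, and (ii) holds over $F$. By construction every
element of $F^\times$ is a norm from $F(\zeta)$. So (i) and (ii$'$) both fail, and
$E/F$ is a counterexample to \cite[Thm.~1.1]{BCG}.
\end{example}

\begin{remark}
The discrepancy arises where the proof of \cite[Thm.~5.3]{BCG} passes to the group
$\Gal(F(\zeta,\sqrt[9]{r})/F)$, with $\psi=\psi_r$. The relation
$[\iota_1,\tau]=\tau^3$ of that group is applied to lifts of its generators, for
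which it need not hold; this accounts for Example \ref{ex:one}. The action on
$\bar E[9]$ is also treated as factoring through that group, which it does not in
Example \ref{ex:two}.
\end{remark}

\section{Non-vanishing over finite fields when $\ell>3$}
\label{s:finite}

We use the same shape of Frobenius and the same characters as \cite[\S7]{BCG}. We
obtain the curve by prescribing its number of points, and we detect the product by
a triple commutator, as in \cite[\S2]{BCG2}.

\begin{proof}[Proof of Theorem $\ref{thm:finite}$]
By Dirichlet's theorem there is a prime $p\equiv1+\ell\pmod{\ell^2}$. Every integer
prime to $p$ of absolute value at most $2\sqrt p$ is the trace of Frobenius of an
elliptic curve over $\F_p$ \cite[Thm.~4.1]{Waterhouse}. Choose $E$ with trace $2$.
The Frobenius $\Phi$ has characteristic polynomial $(X-1)^2$ on $\bar E[\ell]$, and
it is not the identity there because $\ell^2$ does not divide $\#E(\F_p)=p-1$. So
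$\bar E[\ell]$ has a basis with $\Phi(P)=P$ and $\Phi(Q)=P+Q$.

Define coordinates $x,y:\pi_1(E)\to\Z/\ell$ from this basis as in
\S\ref{s:triple}, and let $\varphi:G_{\F_p}\to\Z/\ell$ be the character with
$\varphi(\Phi)=1$. Then $y$ is a character and $\delta x=-\varphi\cup y$. So
$\langle\varphi,y,\varphi\rangle$ is non-empty.

Suppose it contains zero. Then there is a homomorphism $\rho$ from $\pi_1(E)$ to
the group of upper unitriangular $4\times4$ matrices over $\Z/\ell$ with
superdiagonal $(\varphi,y,\varphi)$ \cite[Thm.~2.4]{Dwyer}. This group has exponent
$\ell$ since $\ell>3$. So $\rho$ factors through $\bar E[\ell]\rtimes G_{\F_p}$,
where $[\Phi,[\Phi,Q]]=[\Phi,P]=1$. Writing $\rho(\Phi)=1+A$ and $\rho(Q)=1+B$, we
get
$$1=[1+A,[1+A,1+B]]=1+A^2B-2ABA+BA^2 .$$
The right side depends only on the superdiagonals of $A$ and $B$, which are
$e_{12}+e_{34}$ and $e_{23}$ in terms of matrix units. It therefore equals
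$1-2e_{14}$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} F.~M. Bleher and T.~Chinburg, \emph{Cup products on curves over finite
fields}, arXiv:2101.00329.

\bibitem{BCG} F.~M. Bleher, T.~Chinburg and J.~Gillibert, \emph{Massey products and
elliptic curves}, arXiv:2205.13825. All references are to the version dated
April 27, 2023.

\bibitem{BCG2} F.~M. Bleher, T.~Chinburg and J.~Gillibert, \emph{Triple Massey
products for higher genus curves}, arXiv:2506.09837.

\bibitem{Dwyer} W.~G. Dwyer, \emph{Homology, Massey products and maps between
groups}, J. Pure Appl. Algebra \textbf{6} (1975), 177--190.

\bibitem{EfratMatzri} I.~Efrat and E.~Matzri, \emph{Triple Massey products and
absolute Galois groups}, J. Eur. Math. Soc. \textbf{19} (2017), 3629--3640.

\bibitem{Ekedahl} T.~Ekedahl, \emph{Two examples of smooth projective varieties
with non-zero Massey products}, in Algebra, algebraic topology and their
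interactions, Lecture Notes in Math. 1183, Springer, 1986, 128--132.

\bibitem{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental
(SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{Kraines} D.~Kraines, \emph{Massey higher products}, Trans. Amer. Math.
Soc. \textbf{124} (1966), 431--449.

\bibitem{Matzri} E.~Matzri, \emph{Triple Massey products in Galois cohomology},
arXiv:1411.4146.

\bibitem{MT16} J.~Min\'a\v{c} and N.~D. T\^an, \emph{Triple Massey products vanish
over all fields}, J. London Math. Soc. \textbf{94} (2016), 909--932.

\bibitem{MT17} J.~Min\'a\v{c} and N.~D. T\^an, \emph{Triple Massey products and
Galois theory}, J. Eur. Math. Soc. \textbf{19} (2017), 255--284; arXiv:1307.6624.

\bibitem{PS} R.~D. Porter and A.~I. Suciu, \emph{Differential graded algebras,
Steenrod cup-one products, binomial operations, and Massey products},
arXiv:2105.10753.

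\bibitem{SerreZeta} J.-P. Serre, \emph{Zeta and $L$ functions}, in Arithmetical
algebraic geometry, Harper \& Row, 1965, 82--92.

\bibitem{SerreLF} J.-P. Serre, \emph{Local fields}, Graduate Texts in Math. 67,
Springer, 1979.

\bibitem{Waterhouse} W.~C. Waterhouse, \emph{Abelian varieties over finite fields},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969), 521--560.

\end{thebibliography}

\end{document}
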